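# A short proof, and a correction, of the classification of spherical tilings by kites and regular polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barish, Cheng and Luk recently gave a classification of the edge-to-edge tilings of the sphere by a kite and a regular m-gon, m ≥ 4. We give a much shorter, self-contained proof. It shows that their list must be enlarged by an infinite family with m = 6 and by one tiling with m = 5.

## 1. Introduction

All angles are in degrees. The *polygon* is a regular spherical m-gon, m ≥ 4, with side x and angle α. The *kite* has sides x, x, y, y with x ≠ y. Its angles are β between the x-sides, δ between the y-sides, and γ twice. Tiles are simple, but need not be convex. A *tiling* is an edge-to-edge tiling of the unit sphere by copies of these two tiles, in which both occur and every vertex has degree at least 3.

### Previous work

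These tilings are the subject of the main theorem of Barish, Cheng and Luk [1], whose proof is the only one I know. It has about thirty nested cases, solves more than twenty trigonometric systems numerically, and quotes a result from [3].

That theorem is not correct as printed, because it omits the following tilings.

* **Hexagon belts.** For d ≥ 3, place d regular hexagons of inradius 180/d around the equator, consecutive ones sharing an edge. Join each pole to the nearest vertex of each hexagon. This gives d hexagons and 2d kites. The list in [1] contains only the case d = 4.
* **The half dodecahedron.** In the regular dodecahedral tiling, keep the northern face and its five neighbours. Join the south pole to the five nearest vertices of this patch. This gives six pentagons and five kites, with α = β = γ = 120 and δ = 72. Every tiling with pentagons in [1] has twelve of them.

Both are lost in the subsubcase αγ², α²β of [1, Proposition 4.3]. There the prisms other than the cube are overlooked, and 3 is shown to divide m before the vertex α³ has been excluded.

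### The theorem

For k ≥ 2, d ≥ 3 and 1/k + 1/d > 1/2, let {k,d} be the spherical map with k-gonal faces and d-valent vertices. These are the five Platonic maps and the hosohedra {2,d}.

To *subdivide* a face, join its centre to the midpoints of its edges. To *fan* a face with an even number of sides, join its centre to every second vertex. In both operations the new edges are y-edges and all others are x-edges.

A *crossed dodecagon* is a dodecagon cut into a cross of nine quadrilaterals (a central one and four arms of two) and four hexagons between the arms. Each arm meets the boundary in one edge, and each hexagon meets it in two. The two *crossed prisms* are the dodecagonal prisms with both bases crossed, the crosses being aligned or shifted by one edge. They are the thickened octahedron and thickened flipped octahedron of [1].

**Theorem.** *Up to isomorphism, the tilings are exactly the following.*

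| | Construction | m | Name in [1] |
|---|---|---|---|
| T1 | truncated {k,d}, the d-gons at the old vertices subdivided | 3k | P4, P3; **new** for k = 2, d ≠ 4 |
| T2 | rectified {k,d}, the d-gons at the old vertices subdivided | 2k | P5, EM1 |
| T3 | d-gonal antiprism, d ≥ 4, bases subdivided | 4 | EM2 |
| T4 | {d,3}, d = 4, 5, edges doubled, old faces subdivided | 4 | P6 |
| T5 | square pyramid, triangles subdivided | 8 | J₁ |
| T6 | half dodecahedron | 5 | **new** |
| T7 | 2d-gonal prism, d ≥ 3, bases fanned (two ways) | 4 | EM3 |
| T8 | truncated octahedron or icosahedron, each hexagon fanned either way | 4, 5 | P1, P2 |
| T9 | either crossed prism, hexagons fanned all to the 4-valent or all to the 3-valent vertices | 4 | P7, P8 |
| T10 | m-gonal prism with its lateral faces bisected by the equator | even, ≥ 6 | EM4 |

*In T10 the y-edges are the equatorial edges and, alternately, the upper and lower halves of the lateral edges. Each tiling is unique up to congruence, except that for each m = 4, 5 one member of T8 moves in a one-parameter family.*

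### What is new

Besides the correction, the structure of the proof is new. We first show that, outside T10, the kites assemble into congruent equilateral 2d-gons (Section 3). The two angles β and 2γ of such a 2d-gon can then be treated symmetrically (Section 4).

Completeness follows from linear inequalities, counting, and a few exact uses of one trigonometric identity. No case is excluded numerically.

The elementary observations in Lemma 1 and identity (2) appear in [1], which also merges kites into 2d-gons in several of its cases. I reprove what I use. Apart from spherical trigonometry, only two classical facts are needed.

* A surface homeomorphic to the sphere with constant curvature 1 is the unit sphere.
* A spherical map whose faces all have length k ≥ 2 and whose vertices all have degree d ≥ 3 is {k,d} (see [2]). Indeed, Euler's formula gives 1/k + 1/d > 1/2, and making each face regular with angle 360/d produces the regular tiling.

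## 2. Preliminaries

Put **g = 2γ**. Both tiles have positive area, so α > 180 − 360/m and

(1) α > 90; α ≤ 120 ⇒ m ≤ 5; m = 5 ⇒ α > 108; β + g + δ > 360.

We use (1) without comment.

Only γ lies between an x-edge and a y-edge, so every vertex has an even number of γ's. We therefore write a vertex as an unordered word in the four *letters* α, β, g, δ. A word is *too large* or *too small* if its sum is above or below 360. A vertex containing both g and δ is *mixed*.

We write θ|φ for two angles adjacent across an x-edge, and θ‖φ across a y-edge. Brackets, as in [βαβ], denote consecutive angles at a vertex, read in either direction. Let N be the number of kites.

**Lemma 1.**

(a) *The two ends of an edge carry one of the following pairs, and the second pair does occur:*

α|α ↔ α|α, α|β ↔ α|γ, β|β ↔ γ|γ, β|γ ↔ β|γ, δ‖δ ↔ γ‖γ, γ‖δ ↔ γ‖δ.

(b) *Each of the letters β, g, δ occurs N times in total.*

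(c) *A vertex containing δ is δᵏ or is mixed, and it contains no β. A vertex with a single g has γ|γ exactly when it is gδᵈ.*

(d) *Neither βg nor gδ is a vertex. So every vertex other than αg and g² has at least three letters.*

(e) *If α < 120, the corners of a polygon cannot all be [βαβ] or [γαα], and cannot all be [γαγ] or [βαα].*

*Proof.* Parts (a)–(c) follow from matching edge lengths, the presence of both tiles, and the fact that βgδ is too large.

(d) If βg is a vertex, then every vertex containing β and γ is βg. Call a kite good if it has an edge of type β|γ. Its β is then at a vertex βg, hence so are both its γ's, and so all four of its neighbours are good kites. Thus there is no polygon. The argument for gδ is the same with x and y exchanged.

(e) The edges bordering kites would come in adjacent pairs, separated by single edges bordering polygons. So 3 would divide m, whereas m is 4 or 5. ∎

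In particular, a vertex other than αg and g² whose letters all exceed 90 has exactly three letters.

Since g is a proper part of a vertex, γ < 180. So the axis of the kite cuts it into two mirror-image triangles with angles β/2, γ, δ/2, and x ≠ y is equivalent to β ≠ δ. The cosine law for angles, in this triangle and in a central triangle of the polygon, gives

cos(δ/2) + cos(γ − β/2) = (1 + cos x) sin(β/2) sin γ,

2cos²(180/m) = (1 + cos x) sin²(α/2).

Hence

(2) 2cos²(180/m) sin(β/2) sin γ = sin²(α/2) · (cos(δ/2) + cos(γ − β/2)).

If αg is a vertex, then γ = 180 − α/2 and this becomes

(3) 2cos²(180/m) sin(β/2) = sin(α/2) · (cos(δ/2) − cos((α+β)/2)).

**Lemma 2.** *Suppose αg is a vertex. Then β + δ > α, and:*

(a) *If α²β is a vertex, then cos(δ/2) = (1 + 2cos(360/m)) cos(α/2). If also α = 120, then m = 5 and δ = 72.*

(b) *If some vertex contains α³β, then δ < α.*

*Proof.* The first claim is β + g + δ > α + g.

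For (a), put β = 360 − 2α in (3). If α = 120 then m ≤ 5, and m = 4 would give δ = 120 = β.

For (b), suppose δ ≥ α. Then (3) gives

sin(β/2) ≤ sin(α/2) · (cos(α/2) − cos((α+β)/2)) ≤ 2 sin(α/2) sin(β/4).

So cos(β/4) ≤ sin(α/2), contradicting α/2 + β/4 < 90. ∎

## 3. Mixed vertices occur only in T10

**Lemma 3.** *Some vertex has more δ's than g's. Consequently δ ≤ 120 or δ < β.*

*Proof.* Otherwise, by Lemma 1(b), every vertex has equally many δ's and g's. A vertex with α|γ then contains αgδ, so β > α. A vertex with α|β has no δ, hence no g, so it is α²β or αβ². Thus α < 120, β < 180 and g + δ > 180.

It follows that every vertex containing g is αgδ. There is no γ|γ, hence no β|β, so every other vertex is α²β. This contradicts Lemma 1(e).

A vertex with more δ's than g's either is δᵏ, giving δ ≤ 120, or contains gδ², giving δ < β. ∎

**Lemma 4.** *If there is a mixed vertex, then αg is a vertex.*

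*Proof.* Suppose αg is not a vertex.

**Case 1: β ≤ 120.** Then δ ≤ 120 by Lemma 3. So g > 120 ≥ β, and g²δ is too large.

We claim that α < β. This is clear if some vertex contains αgδ. Otherwise the mixed vertices are gδᵈ with d ≥ 2, so δ < β. A vertex with α|γ then contains αgℓ with ℓ ∈ {α, β, g}, and α + ℓ < β + δ < 2β gives the claim.

Since 90 < α < β ≤ 120, a vertex with α|β cannot consist of α's and β's alone. So it contains αβg, which gives δ > α. Now all letters exceed 90. Hence αβg is a vertex, g < 180, and every vertex has three letters.

Comparison with αβg excludes αgδ, αβ², β²g and all words with two g's. So the mixed vertices, and the vertices with γ|γ, are exactly the vertices gδ². Therefore β|β occurs, necessarily at a vertex β³. A kite at β³ has both γ's at vertices gδ², so its δ lies in [γδγ]. This is impossible at gδ².

**Now let β > 120.** Then δ < β by Lemma 3, so β²g and β³ are too large. A mixed vertex has more g's than β's, so some other vertex has more β's than g's. That vertex contains no g, so it is α²β or αβ². In either case α < 120, m ≤ 5, β < 180 and g + δ > 180.

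**Case 2: α²β is a vertex.** Then αβ² is too large, so there is no β|β and no γ|γ. Since α²gδ is too large, the mixed vertices are αgδᵈ for one value of d, and they contain [γαγ].

Without γ|γ, a vertex with α|β is α²β or αβg. The latter would give g = α < δ, hence d = 1 and δ = β. So α|β occurs only at α²β.

Take a polygon with a corner [γαγ]. Both neighbouring corners are [βαα]. So either some corner is [ααα], or m = 5 and some corner is [γαα]. As α³ is too small and α³β is too large, we obtain:

(∗) Some vertex contains α³g, or m = 5 and some vertex contains α²g.

If d ≥ 2, then α + g + 2δ ≤ 360 and g + δ > 2α give g > 5α − 360. Both words in (∗) are then too large.

If d = 1, Lemma 3 gives a vertex δᵏ. So δ ≤ 120 and g > 120, and the vertex in (∗) can only be α²g. Then 360/k = δ = α lies strictly between 90 and 120, which is impossible.

**Case 3: αβ² is a vertex.** Then β < 135, g + δ > 225 and g > 360 − 2β = α. Also β|β occurs only at αβ².

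Suppose g ≤ β. Then δ > α too, so every vertex has three letters. In a vertex containing α, the other two letters must have size β. So α|γ occurs at αβg or αg², and g = β. The mixed vertices are then gδ², and δ³ is too small.

Thus there are N/2 vertices gδ². Their pairs γ|γ give N/2 vertices αβ², which use up all the β's. This leaves no β for a vertex αβg, and no β|β to match the γ|γ of a vertex αg², a contradiction.

So g > β. Now αβg is too large, and so is g² with any further letter. Hence every β lies at a vertex αβ². So every kite borders a polygon, and there are N/2 pairs γ|γ. They lie at vertices g² or gδᵈ.

* Suppose g ≠ 180. Counting δ's shows that d = 2 and that all δ's lie at these vertices. The only possible vertices containing α are then αβ² and α²g, contradicting Lemma 1(e).
* Suppose g = 180. Then δ > 45, and α|γ can occur only at αgδ. So 60 < δ < 90, and αgδ is the only mixed vertex. Every kite borders a polygon, so it has a γ at αgδ, and therefore has its δ at a mixed vertex. This contradicts Lemma 3. ∎

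**Proposition 5.** *A tiling with a mixed vertex is T10.*

*Proof.* By Lemma 4, αg is a vertex. A vertex with α|β shows that β < g, so g²δ is too large. Hence the mixed vertices are gδᵈ for one d ≥ 2, and

(4) α = dδ, β > α − δ = (1 − 1/d)α ≥ α/2.

A vertex with α|β contains α²β or αβ², so α < 180 < g. Thus g² and β²g are too large, and every γ lies at αg or gδᵈ.

In the first case its kite has α|β and δ‖δ at the two neighbouring corners. In the second it has β|β and γ‖δ. Since [γδγ] does not occur, we conclude:

(∗∗) [βββ] does not occur, and [αβα] occurs if and only if [δδδ] does.

Note that [δδδ] requires d ≥ 3 or δ = 360/k for an integer k.

Since γ|γ occurs, some vertex has β|β. By (4), α³β² and α²β⁴ are too large. So by (∗∗) this vertex is α²β³, α²β² or αβ².

*Suppose it is α²β³.* Then (4) gives (5 − 3/d)α < 360. So d = 2 and 360/8 < δ < 360/7, and there is no [δδδ]. But α²β³ without [βββ] contains [αβα], contradicting (∗∗).

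*Suppose it is α²β².* Then β < 90 < α < 120, and the only vertices containing α are αg and α²β². Our vertex is [ααββ], so two polygons share an edge. In either polygon, both ends of this edge are corners [βαα], and the next corners are [γαγ]. These two cannot be adjacent, so m = 5 and the last corner is [βαβ]. Hence [αβα] occurs. But α > 108 and (2 − 1/d)α < 180 give d = 2 and 54 < δ < 60, again contradicting (∗∗).

*So αβ² is a vertex*, and β > 90. If [αβα] occurred, it would be at α²β. Then α = 120, and Lemma 2(a) would give δ = 72 > α/2. So neither [αβα] nor [δδδ] occurs. Every β lies at αβ², every δ lies at gδ², and each kite borders exactly one polygon.

Around such a polygon the vertices αβ² and αg alternate. So m is even, and the polygon with its ring of m kites forms a cap bounded by edges of type γ‖δ. Only two such edges meet at a vertex gδ², so the adjacent cap has the same boundary. This is T10.

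Finally, put β = 180 − α/2 and δ = α/2 in (3). This gives

(5) sin(α/2) − cos(α/2) = cos(360/m).

For m = 4 we would get α = 90, so m ≥ 6. ∎

## 4. Tilings without mixed vertices

Now every δ lies at a vertex δᵈ, for one d ≥ 3. The d kites around it form a *star*: a simple equilateral 2d-gon with angles alternately β and g. Erase the y-edges, leaving a tiling by polygons and stars.

Rename β and g as p and q so that p ≥ q, taking p = g in case of equality. Then

(6) p + q > 360 − 360/d ≥ 240, p > 120.

The edge rules become α|α ↔ α|α, α|p ↔ α|q, p|p ↔ q|q and p|q ↔ p|q. The word pq is not a vertex. By (6), the only possible vertices containing p are

αp, α²p, αp², p², αpqᵇ (b ≥ 1), pqᵇ (b ≥ 2).

### 4.1. The case where αp is a vertex

Here p = g, since αβ would have had degree 2 in the original tiling.

Suppose g² is a vertex. Then α = g = 180 and β > 60. A vertex with α|β must be αβ², so β = 90 and d = 3. The polygon is a hemisphere and the stars are octants with side 2x. The vertices αg and αβ² alternate along the equator. This is **T5**.

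Otherwise there is no p|p, hence no q|q, and every g lies at a vertex αg. Merge the two edges at each such vertex into one *long* edge, and call the other edges *short*. Stars become d-gons. A long edge separates a star from a polygon, and a short edge separates two polygons.

The remaining vertices are αᵃβᵇ with b ≤ a ≤ 3, namely

α³, α²β, α²β², α³β, α³β², α³β³.

Exactly one of the last five occurs. Indeed, of any two of them one contains the other, except for α²β² and α³β, which together force α = 90.

**α²β.** If α³ does not occur, long and short edges alternate around each polygon, so m = 3k. Contracting each star to a point gives {k,d}. This is **T1**.

If α³ occurs, Lemma 2(a) gives m = d = 5, α = β = 120 and g = 240. The polygon is then a face of the regular dodecahedral tiling. The star has the same sides and angles as the union of a face and its five neighbours. So it covers half the sphere, and the other half is forced. This is **T6**.

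**α²β².** This vertex has no α|α. So all neighbours of a vertex α³ would be α³, and by connectedness α³ does not occur. All edges are long, m = 2k, and k-gons and d-gons alternate around every vertex. Joining the centres of the stars through these vertices gives {k,d}. This is **T2**.

In the last three cases α < 120 and m ≤ 5. Also d ≥ 4 by Lemma 2(b).

**α³β.** No polygon has adjacent long edges, so each has at most one long edge. At each end of a short edge, exactly one of its two polygons continues with a long edge. Neither polygon does so at both ends, so each does so at exactly one end.

Hence every polygon is a triangle with one long and two short edges, and these triangles form a closed strip, pointing alternately up and down. Each side of the strip bounds a single star. This is **T3**.

**α³β².** Each vertex is on exactly one short edge. A square with a short edge would have two adjacent short edges, so m = 5. Then α > 108 and β < 18, so δ > α − β > 90. This contradicts d ≥ 4.

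**α³β³.** All edges are long, so m = 4 and the polygons are digons. Collapsing them to edges gives {d,3}, with d = 4 or 5. This is **T4**.

### 4.2. The case where αp is not a vertex

**(i) p = q.** All letters exceed 90. A vertex with α|p has three letters, so α < 120 < p < 180. Hence all vertices have three letters and the same number of α's.

If that number is one, contracting the polygons gives {d,m}. So d = 3 and m = 4 or 5, which is **T8**. If it is two, contracting the stars gives {m/2, 2d}. So m = 4, which is **T7**.

From now on p > q.

**(ii) αp² is a vertex.** Then α < 120 < p < 135 and q > 105, so every vertex has three letters. A vertex with α|q has sum at most α + q + p < 360, a contradiction.

**(iii) Neither αp² nor α²p is a vertex.** Then α|p occurs only at αpqᵇ. If q|q occurs anywhere, then p² is a vertex, so p = 180 and q > 60. This rules out b ≥ 2, so αpq is a vertex. It also rules out the vertices pqᵇ, which would force b = 2 and q = α = 90.

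So α|p and p|q occur only at αpq. The same holds for α|q, because α|p and α|q occur equally often. Hence all neighbours of a vertex αpq are αpq, and so all vertices are. Contracting the polygons as in (i) gives **T8**.

**(iv) α²p is a vertex.** Then α < 120, p < 180 and q > 60. There is no p|p, hence no q|q.

By Lemma 1(b), some vertex has more q's than p's. As α²q is too small, while αpq² and α³q² are too large, it is α²q² or α³q. So q < 90 < α, and αpq is too small. The vertices are therefore α²p and exactly one of α²q² and α³q. Lemma 1(e) excludes α²q².

So the vertices are α²p and α³q. Now (6) gives 5α < 360 + 360/d, which forces d = 3 and m = 4.

It remains to identify the map. Label a corner of a square:

* t if it lies at α²p;
* s if it lies beside the q of α³q;
* c if it lies opposite that q.

An edge between a square and a star has ends t and s. Every corner t or s is on exactly one such edge. So the squares read cccc, tsst, tsts or tscc. Across an edge between two squares, t faces t and s faces c. In particular the squares tsst pair up along their edges tt into *dominoes*, whose two ends ss are glued to edges cc.

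Suppose there is no square tscc. Then there is no tsts either, since it must be glued to an edge ct. Regard the squares cccc as vertices, the dominoes as edges and the stars as faces. This map is {3,4}, and we have the aligned crossed prism.

Otherwise, consider the squares tscc and tsts. Each is glued to squares of these two kinds along exactly two edges, which are opposite. So they form a closed belt. Each side of the belt reads cc, st, ts periodically, and thus meets a domino end and a star alternately.

The other four edges of such a star run along the two neighbouring dominoes. The square at its far vertex meets the far ends of both, so it has two adjacent edges cc and is cccc. Consecutive stars share a domino, so they share this square. Hence each side of the belt is closed by a crossed dodecagon. The crosses are not aligned, since no square of the belt is cccc. This is the shifted crossed prism.

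The choices p = β and p = g give the four tilings **T9**. The list is therefore complete.

## 5. Existence and uniqueness

Take a map from the list. Suppose positive angles satisfy its vertex equations and (2), with

180 − 360/m < α ≤ 180 and β ≠ δ.

The regular m-gon with angle α exists; let x be its side. Draw the triangle with a side x and adjacent angles β/2 and γ. By (2) its third angle is δ/2, so doubling it gives the required kite. Gluing the tiles according to the map gives a sphere of curvature 1 without cone points, which is the unit sphere.

So it suffices to solve (2). The angles also determine the tiling up to congruence.

Outside T8, the vertex equations leave at most the unknown α. Substituting them in (2) or (3) gives the following, where D = cos(180/d).

| | Vertices | Solution |
|---|---|---|
| T1 | αg, α²β, δᵈ | cos(α/2) = D/(1 + 2cos(360/m)) |
| T2 | αg, α²β², δᵈ | cot(α/2) = D/(2cos²(180/m)) |
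| T3 | αg, α³β, δᵈ | cos α = D − 1 |
| T4 | αg, α³β³, δᵈ | cot(α/2) = 2D/√3 |
| T5 | αg, αβ², g², β⁴, δ³ | α = 180 |
| T6 | αg, α²β, α³, δ⁵ | α = 120 |
| T7 | α²β, α²g, δᵈ | cos α = (D − 1)/2 |
| T9 | α²p, α³q, δ³ | cos(α/2) = (1 + √3)/4 |
| T10 | αg, αβ², gδ² | equation (5), with α < 180 |

**The range of α.** In T1 and T2 we have α < 180. The lower bound on α reduces to D < sin(180/k), that is, to 1/k + 1/d > 1/2.

In T3, T4, T7 and T9 the formulas give 90 < α < 120.

In T10, equation (5) has exactly one solution with 90 < α < 180. It satisfies sin α = sin²(360/m) < sin(360/m), which gives the lower bound.

In every case the other angles are positive.

**The condition β ≠ δ.** In the three families below, β increases with d while δ = 360/d decreases. They cross strictly between consecutive integers:

* T1 with k = 2: β ≈ 82.8 and 95.4 at d = 4 and 5.
* T2 with k = 2: β ≈ 70.5 and 77.9 at d = 4 and 5.
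* T3: β ≈ 57.0 and 66.9 at d = 5 and 6.

In T1 with k ≥ 3 we have β < 80, and β ≈ 74.5 when δ = 72. In T2 with k ≥ 3, and in T4, we have β < 60 < δ. In T7, β > 120 ≥ δ. In T9, δ = 120 while β > 120 or β < 90. In T10, β > 90 > δ. The cases T5 and T6 are immediate.

**The family T8.** By 4.2(i) and (iii), δ = 120, α < 120 and α + β + g = 360. Put u = cos(α/2), σ = sin(180/m) and τ = γ − β/2. The permitted range of α is 1/2 < u < σ, and (2) becomes

(cos τ + u)(σ² − u²) = (1 − u²)(u − 1/2).

In this range cos τ > −u, which says that β and γ are positive. The condition cos τ ≤ 1 is equivalent to u ≤ (1 + 2σ²)/3. This bound lies strictly between 1/2 and σ, because 1/2 < σ < 1.

At u = (1 + 2σ²)/3 we have τ = 0 and β = g > 120. The stars are regular hexagons, and every choice of fans is realised.

For smaller u we have β ≠ g, so by 4.2(iii) every vertex other than δ³ is αβg. One fan then determines all the others, and the two choices are mirror images. Such a pattern exists: in each hexagon, put β at the clockwise end of every edge shared with a polygon. Discarding the solutions with β = 120 leaves the one-parameter family in the statement. This completes the proof of the theorem. ∎

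## References

[1] R. Barish, K. H. Cheng and H. P. Luk, *Dihedral tilings of the sphere by kites and regular polygons*, arXiv:2607.06798 (July 2026).

[2] H. S. M. Coxeter, *Regular Polytopes*, 3rd ed., Dover, New York, 1973.

[3] H. P. Luk, R. Nedela and C. Purcell, *Tiling the sphere with regular polygons*, arXiv:2512.05577 (2025).
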